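\documentclass[oneside,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
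\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Degenerations of the BCOV invariant]
{Degenerations of the BCOV invariant\\ and the logarithmic tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eriksson, Freixas i Montplet and Mourougane determined the two singular terms of
the BCOV invariant along a one-parameter degeneration of Calabi--Yau manifolds.
We give a short proof of their theorem, and of the results on Hodge bundles
behind it. Quillen metrics are computed directly on the logarithmic tangent
bundle, and $L^2$ metrics by a Gram determinant. The family need not extend over
a compact curve. The proof also expresses the dominant coefficient through Euler
characteristics of the open strata of codimension one and two, with no monodromy
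term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article concerns the boundary behaviour of the BCOV invariant. The
invariant was proposed by Bershadsky--Cecotti--Ooguri--Vafa \cite{BCOV} as the
mirror of genus one curve counting. It was constructed for threefolds by
Fang--Lu--Yoshikawa \cite{FLY}, and in all dimensions by Eriksson--Freixas i
Montplet--Mourougane \cite{EFM}. The main theorem of \cite{EFM} describes how it
degenerates, and our purpose is to prove that theorem by a simpler method.

\subsection{The BCOV invariant}
Let $M$ be a Calabi--Yau $n$-fold, that is, a compact connected K\"ahler
manifold with a nowhere vanishing holomorphic $n$-form $\eta$. Write
$\lambda(E)=\bigotimes_q\det H^q(M,E)^{(-1)^q}$. Choose a K\"ahler metric and a
generator $\sigma$ of $\bigotimes_p\lambda(\Omega^p_M)^{(-1)^pp}$, a line which
carries a Quillen and an $L^2$ norm. Then
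\begin{equation}\label{eq:def}
\begin{split}
\log\tau_{BCOV}(M)={}&\log\|\sigma\|_Q^2-\frac1{12}\int_M\log|\eta|^2\,c_n(T_M)
+\frac{\chi(M)}{12}\log\|\eta\|^2_{L^2}\\
&-\log\|\sigma\|_{L^2}^2+\sum_k(-1)^k\frac k2\log\vol_{L^2}H^k(M,\ZZ),
\end{split}
\end{equation}
where $c_n(T_M)$ is the Chern form and $\vol_{L^2}$ is the Gram determinant of
an integral basis. The result does not depend on the choices. Other
normalizations of the metrics only add a term which is constant in families.

\subsection{Behaviour along a degeneration}
Let $f\colon X\to\DD$ be a projective degeneration of relative dimension $n$,
and $\chi$ the Euler characteristic of its smooth fibers. The cohomology
$H^k(X_\infty)$ of a smooth fiber carries the limiting mixed Hodge structure
$(F,W)$ and the monodromy $T=T_sT_u$. For $k=p+q$, write the eigenvalues of
$T_s$ on $\Gr_F^pH^k(X_\infty)$ as $\exp(-2\pi i\alpha^{p,q}_j)$ with
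$0\le\alpha_j^{p,q}<1$, and put
\[
\alpha^{p,q}=\sum_j\alpha_j^{p,q},\qquad
\beta^{p,q}=\sum_r r\dim\Gr_F^p\Gr^W_{k+r}H^k(X_\infty).
\]

When $f$ has normal crossings, with special fiber $X_0=\sum m_iD_i$, we set
\[
D_I=\bigcap_{i\in I}D_i,\qquad
D_I^\circ=D_I\setminus\bigcup_{j\notin I}D_j,\qquad
D(k)=\bigsqcup_{|I|=k}D_I .
\]
If moreover the smooth fibers are Calabi--Yau, let $\eta$ be a frame of
$f_*K_{X/\DD}$ and let $B=\sum(\nu_i-1)D_i$ be the divisor of $\eta\wedge dt$.
Define
\[
\alpha=1-\min_i\frac{\nu_i}{m_i},\qquad w_i=\nu_i-(1-\alpha)m_i\ \ge 0 .
\]
By Lemma \ref{lem:eta} below, this is the number called $\alpha$ in \cite{EFM}.

\begin{introthm}\label{thm:main}
Let $f\colon X\to\DD$ be a projective degeneration of Calabi--Yau $n$-folds. As
$t\to0$,
\begin{equation}\label{eq:main}
\log\tau_{BCOV}(X_t)=\kappa_f\log|t|^2+\varrho_f\log\log|t|^{-1}+C
+O\Big(\frac1{\log|t|}\Big),
\end{equation}
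where $C$ is a constant, $\kappa_f\in\QQ$, and
\begin{equation}\label{eq:rho}
\varrho_f=\frac\chi{12}\beta^{n,0}-\sum_{p,q}(-1)^{p+q}p\,\beta^{p,q}.
\end{equation}
If $f$ has normal crossings, then
\begin{equation}\label{eq:short}
12\kappa_f=\sum_{i<j}\frac{\gcd(m_i,m_j)^2}{m_im_j}\,\chi(D_{ij}^\circ)
-\sum_iw_i\,\chi(D_i^\circ),
\end{equation}
and also
\begin{equation}\label{eq:long}
\begin{split}
12\kappa_f={}&(3n+1)(\chi-\chi(X_0))
+\sum_{k=1}^{n+1}(-1)^k\frac{(k-1)(3k+6n+2)}2\chi(D(k))\\
&-(-1)^n\int_Bc_n(\Omega_X)
-(-1)^n\sum_{k=1}^n\int_{D(k)}c_1(\Omega_{D(k)})c_{n-k}(\Omega_{D(k)})\\
&-\alpha\chi-12\sum_{p,q}(-1)^{p+q}p\,\alpha^{p,q}.
\end{split}
\end{equation}
\end{introthm}

For families which extend algebraically over a compact curve, \eqref{eq:main},
\eqref{eq:rho} and \eqref{eq:long} are \cite[Thm.~6.5 and Prop.~6.8]{EFM}. We do
not know of an earlier occurrence of \eqref{eq:short}. It gives at once the
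value of $\kappa_f$ in the two cases singled out in \cite[Thms.~A and B]{EFM}.

\begin{introcor}\label{cor:special}
Let $f$ be as in Theorem \ref{thm:main}, with $X$ smooth.
\begin{enumerate}
\item If $f$ is semi-stable and $K_X$ is trivial, then
\[
\kappa_f=\sum_{k=1}^{n+1}(-1)^k\frac{k(k-1)}{24}\chi(D(k)).
\]
For $n=3$ this reads $12\kappa_f=\chi(D(2))-6\,\#D(4)$.
\item Suppose that the singularities of $X_0$ are $e$ ordinary double points,
and, if $n=1$, that $K_X$ is trivial. Let $d$ be the dimension of the span of
the vanishing cycles. Then
\[
(\kappa_f,\varrho_f)=\Big(\frac{n+1}{24}\,e,\ d\Big)\ \text{ for $n$ odd},\qquad
(\kappa_f,\varrho_f)=\Big(-\frac{n-2}{24}\,e,\ 0\Big)\ \text{ for $n$ even}.
\]
\end{enumerate}
\end{introcor}

The corollary corrects two points of the arXiv text of \cite{EFM}. In
particular, the value $\varrho_f=e$ stated there for odd $n$ holds only when the
vanishing cycles are independent; see Remark \ref{rem:corrections}.

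\subsection{Hodge bundles and monodromy}
The $L^2$ terms of \eqref{eq:def} are governed by the next statement, which
needs no Calabi--Yau assumption. Its case $a=0$ gives
\cite[Thms.~C and D]{EFM}. We write $\Omega^p_{\log}=\Omega^p_{X/\DD}(\log)$ and
$\fl{aX_0}=\sum\fl{am_i}D_i$.

\begin{introthm}\label{thm:hodge}
Let $f\colon X\to\DD$ be a projective normal crossings degeneration, with a
K\"ahler form on $X\setminus X_0$. For $0\le a<1$ put
\[
\cH_a^{p,q}=R^qf_*\big(\Omega^p_{\log}(\fl{aX_0})\big),\qquad
\alpha^{p,q}(a)=\sum_j\big(\alpha_j^{p,q}-\fl{\alpha_j^{p,q}+a}\big).
\]
\begin{enumerate}
\item The sheaf $\cH_a^{p,q}$ is locally free, and a frame $\sigma$ of its
determinant satisfies
\[
\|\sigma\|_{L^2}^2=|t|^{2\alpha^{p,q}(a)}\,R(\log|t|^{-1})\,(1+O(|t|^\varepsilon)),
\]
with $\varepsilon>0$ and $R$ a non-zero real rational function of degree
$\beta^{p,q}$.
\item If $g\colon Y\to\DD$ is a semi-stable reduction over $\rho(s)=s^\ell$, the
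cokernel of $\rho^*\cH_0^{p,q}\to R^qg_*\Omega^p_{Y/\DD}(\log)$ is
$\bigoplus_j\cO/(s^{\ell\alpha_j^{p,q}})$.
\end{enumerate}
\end{introthm}

\subsection{Relations with earlier work}
The proof in \cite{EFM} has four stages. Yoshikawa \cite{Yos}, following Bismut
\cite{Bis}, deduces from the Bismut--Lebeau formula that the singularity of a
Quillen metric is an integral on a resolution of the Gauss map. This integral is
evaluated in \cite{EFM0} for the extension of the BCOV line built from K\"ahler
differentials. That extension is then compared with the logarithmic one.
Finally, the $L^2$ metrics are treated by an inductive construction of bases,
Peters' expansion \cite{Pet}, Schmid's norm estimates and duality. The recent
formulas of Eriksson--Freixas i Montplet \cite{EF}, in terms of vanishing
cohomology, build on \cite{EFM0,EFM}. They keep the algebraicity assumption for
non-isolated singularities.

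We use none of these results. We cite only the general theory on which they
rest: the basic formulas for Quillen metrics and the existence of the limiting
mixed Hodge structure. The main simplification is Lemma \ref{lem:BC}. One vector
bundle on $X$ is both an extension of $T_X$ by a trivial bundle and an extension
of $\bigoplus\cO(D_i)$ by the logarithmic tangent bundle. Hence the whole
singularity of the Quillen metric comes from the line bundles $\cO(D_i)$, where
it is explicit. This replaces the first three stages. The fourth is replaced by
an eigenspace decomposition and by the fact that a non-zero polynomial of degree
at most $l$ has at most $l$ roots. We obtain one formula for $\kappa_f$ for each
$a\in[0,1)$. The case $a=0$ is \eqref{eq:long}, and the average over $a$ is
\eqref{eq:short}.

Several ideas are borrowed. The use of the immersion formula, and of direct
images of the Poincar\'e--Lelong equation, comes from \cite{Bis,Yos}. Burgos
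Gil--Freixas i Montplet--Li\c tcanu \cite{BFL} treat analytic torsion for
non-smooth morphisms by factoring them through projective space. Identity
\eqref{eq:BCOV} goes back to \cite{BCOV}, and Lemma \ref{lem:harmonic} is
essentially \cite[Thm.~4.9]{FLY}. Describing Deligne extensions through a cyclic
cover is classical; see \cite{Kol,Sai}. The polynomial shape of the Gram
determinant is in \cite{Pet}, and rescaling by the weights is a standard device
\cite{CKS,SS}. Lemma \ref{lem:eta} recovers part of \cite[Thm.~A]{EFM0}.

\subsection{Notations and conventions}
A \emph{projective degeneration} is a flat morphism $f\colon X\to\DD$ to a disc,
with $X$ closed in $\PP\times\DD$ for some projective space $\PP$, which is
smooth with connected fibers over $\DD^\times=\DD\setminus\{0\}$. We put
$X^\times=X\setminus X_0$ and shrink $\DD$ freely. It has \emph{normal
crossings} if $X$ is smooth and $D=\sum D_i$ is a simple normal crossings
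divisor, and is \emph{semi-stable} if also $X_0=D$. The assertions
\eqref{eq:main} and \eqref{eq:rho} only involve $X^\times$. By resolution of
singularities, \emph{we assume in Sections 2--4 that $f$ has normal crossings}.

We normalize $dd^c\log|t|^2=\delta_0$. Divisors supported on $X_0$ are regarded
as classes in $H^2_c(X)$. As $X_0$ is principal, its image in $H^2(X)$ is zero,
so that $X_0\cdot D_i=0$.

\section{Hodge bundles and their \texorpdfstring{$L^2$}{L2} metrics}

This section proves Theorem \ref{thm:hodge}. We first compute the metrics after
a base change which makes the monodromy unipotent, and then descend.

\subsection{The limiting mixed Hodge structure}
Fix $k$, and view $H=H^k(X_\infty)$ as the space of flat sections on the
universal cover $z\mapsto t=e^{2\pi iz}$. The monodromy is $(Tv)(z)=v(z+1)$, and
$N=\log T_u$ is real. Let $\ell=\operatorname{lcm}(m_i)$ and $\rho(s)=s^\ell$,
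with $s=e^{2\pi iz/\ell}$. Let $g\colon Y\to\DD$ be the normalized base change
of $f$ by $\rho$, and $\pi\colon Y\to X$ the projection. We use the following
theorems of Schmid \cite[(4.9), (6.16)]{Sch} and Steenbrink \cite{St1},
\cite[\S2]{St2}.

\begin{itemize}
\item[(H1)] One has $T_s^\ell=1$. Let $\cU\simeq H\otimes\cO$ be the canonical
extension over the $s$-disc, generated by the sections $e^{-zN}v$, $v\in H$. The
Hodge filtration extends to subbundles $\cF^p\subset\cU$, and
$\cU^{p,q}:=\cF^p/\cF^{p+1}=R^qg_*\pi^*\Omega^p_{\log}$ for $p+q=k$.
\item[(H2)] The fibers $F^p=\cF^p(0)$ and the weight filtration $W$ of $N$,
centered at $k$, form a mixed Hodge structure on $H$, for which $N$ has type
$(-1,-1)$.
\end{itemize}

\subsection{Gram determinants}
By the Lefschetz decomposition and the Hodge--Riemann relations, the $L^2$
product on $H^k(X_t)$ is $S(Cu,\ov v)$. Here $C$ is the Weil operator, and $S$
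is a flat, real, non-degenerate, $(-1)^k$-symmetric form with
$(\cF^p)^\perp=\cF^{k-p+1}$. The operator $C$ preserves $\cF^p$ and its
eigenvalues have modulus one. So for a basis $u_1,\dots,u_h$ of a fiber of
$\cF^p$ over $\DD^\times$,
\begin{equation}\label{eq:gram}
\|u_1\wedge\dots\wedge u_h\|^2_{L^2}=\big|\det S(u_j,\ov u_{j'})\big|.
\end{equation}
Taking $p=0$ and a flat integral basis, we see that \emph{the covolumes
$\vol_{L^2}H^k(X_t,\ZZ)$ are constant}.

\begin{proposition}\label{prop:gram}
Let $y=\operatorname{Im}z=\frac1{2\pi}\log|t|^{-1}$. The squared norm of a frame
of $\det\cF^p$ is $P_p(y)+O(|t|^\varepsilon)$, where $P_p$ is a non-zero real
polynomial of degree $\sum_rr\dim F^p\Gr^W_{k+r}H$.
\end{proposition}

\begin{proof}
Choose a basis $v_j\in W_{k+r_j}$ of $F^p$ which induces a basis $[v_j]$ of
$F^pG$, where $G=\bigoplus_r\Gr^W_{k+r}H$. Extend it to a frame
$u_j=e^{-zN}(v_j+O(s))$ of $\cF^p$. Since $N$ is real, nilpotent and skew for
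$S$,
\begin{equation}\label{eq:poly}
\det S(u_j,\ov u_{j'})=\det S(e^{-2iyN}v_j,\ov v_{j'})+O(|t|^\varepsilon).
\end{equation}
The determinant on the right is a polynomial in $y$, real up to a constant
factor. We must show that its degree is $\sum r_j$.

As $N$ is skew, $S(W_{k+r},W_{k+r'})=0$ for $r+r'<0$, and $S$ induces a
non-degenerate form $S_G$ on $G$, which pairs the weights $k+r$ and $k-r$. In
particular $S(N^mv_j,\ov v_{j'})=0$ for $2m>r_j+r_{j'}$. Expanding the
exponential gives
\[
\lim_{y\to\infty}y^{-(r_j+r_{j'})/2}\,S(e^{-2iyN}v_j,\ov v_{j'})
=S_G\big(e^{-2iN}[v_j],\ov{[v_{j'}]}\big).
\]
It suffices to prove that this limit matrix is invertible. The orthogonal of
$F^pG$ contains $F^{k-p+1}G$, and equals it by dimension. So what we need is
\begin{equation}\label{eq:opposite}
e^{-2iN}F^pG\ \cap\ \ov{F^{k-p+1}G}=0 .
\end{equation}

By (H2) and the primitive decomposition, $G$ is a direct sum of strings
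$\langle v,Nv,\dots,N^lv\rangle$, where $v$ has a Hodge type $(b,b')$ with
$b+b'=k+l$, and $N^{l+1}v=0$. This sum is compatible with $N$, $F$ and $\ov F$,
so we may consider one string. Identify it with the polynomials in $x$ of degree
at most $l$, through $v=x^l$ and $N=d/dx$. Then $x^{l-j}$ has type $(b-j,b'-j)$.
Thus $F^p$ and $\ov{F^{k-p+1}}$ consist of the polynomials which vanish at $0$
to order at least $l-b+p$ and $b-p+1$, respectively. The operator $e^{-2iN}$ is
a translation. An element of the intersection \eqref{eq:opposite} therefore has
at least $l+1$ roots, counted with multiplicity at $2i$ and $0$. Hence it is
zero.
\end{proof}

\subsection{Descent}
\begin{proof}[Proof of Theorem \ref{thm:hodge}]
The deck transformation $\gamma\colon z\mapsto z+1$ has order $\ell$ on the
$s$-disc. It acts on $\cU$, preserves $\cF^p$, and sends $e^{-zN}v$ to
$e^{-zN}T_sv$. So it acts as $T_s$ on the fiber $\Gr_F^pH$ of $\cU^{p,q}$ at
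$0$. Lift an eigenbasis of this fiber, and project each lift to the
corresponding eigenspace of $\gamma$. This gives a frame $u_j$ of $\cU^{p,q}$
with $\gamma^*u_j=e^{-2\pi i\alpha_j}u_j$, where $\alpha_j=\alpha_j^{p,q}$.

Neither $\fl{aX_0}$ nor $\alpha^{p,q}(a)$ changes if $a$ is rounded down to
$\frac1\ell\ZZ$, so assume $\ell a\in\ZZ$. For $\varphi$ meromorphic on $X$, the
function $s^{\ell a}\varphi$ is holomorphic on the normal space $Y$ exactly when
$\operatorname{div}\varphi+aX_0\ge0$. Thus the $e^{2\pi ia}$-eigensheaf of
$\pi_*\cO_Y$ is $s^{\ell a}\cO_X(\fl{aX_0})$. By (H1) and the projection
formula, the $e^{2\pi ia}$-eigensheaf of $\rho_*\cU^{p,q}$ is
$s^{\ell a}\cH_a^{p,q}$. On the other hand, $s^bu_j$ lies in this eigensheaf
exactly when $b\geq 0$ and $b\equiv\ell(\alpha_j+a)\bmod\ell$. Taking the least
such $b$, we find that
\[
s^{\ell(\alpha_j-\fl{\alpha_j+a})}u_j\quad\text{is a frame of }\cH_a^{p,q}.
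\]
The isomorphism $\det\cU^{p,q}=\det\cF^p\otimes(\det\cF^{p+1})^{-1}$ is an
isometry, so (1) follows from Proposition \ref{prop:gram}.

For $a=0$ the frame is $s^{\ell\alpha_j}u_j$, which is (2) with $\cU^{p,q}$ in
place of the Hodge bundle of a semi-stable reduction. By (H1), both are graded
pieces of canonical extensions. They therefore agree on a common cyclic cover,
and (2) follows.
\end{proof}

\section{Quillen metrics and the logarithmic tangent bundle}

Here we find the singularity of the Quillen metric for any vector bundle on $X$.
No Calabi--Yau assumption is made. Throughout, $V$ is the dual of
$\Omega^1_{\log}$. It is a vector bundle on $X$ which extends the relative
tangent bundle of $X^\times$, and we fix a hermitian metric $h$ on it, smooth on
all of $X$.

\subsection{Masses}
Say that a smooth function $u$ on $\DD^\times$ has \emph{mass} $\mu$ if it
extends to a distribution on $\DD$ such that $dd^cu$ is a signed measure giving
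weight $\mu$ to $\{0\}$. Such an extension is unique, because the Laplacian of a
non-zero distribution supported at $0$ is never a measure. For a form $\varphi$,
write $f_*\varphi$ for the function $t\mapsto\int_{X_t}\varphi$. All forms below
are sums of forms of type $(p,p)$.

\begin{lemma}\label{lem:mass}
Let $\varphi$ be a smooth form on $X$.
\begin{enumerate}
\item The function $f_*\varphi$ has mass $0$.
\item Let $Z$ be a divisor supported on $X_0$, and $s_Z$ the canonical section
of $\cO(Z)$, which is given a smooth metric. If $\varphi$ is closed, then
$f_*(\log\|s_Z\|^2\varphi)$ has mass $\int_Z\varphi$.
\item If $u$ is harmonic on $\DD^\times$ and has mass $\mu$, then
$u-\mu\log|t|^2$ extends harmonically to $\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct image of currents commutes with $dd^c$. The direct image of a smooth form
of top degree is a measure with no atom at $0$, since $X_0$ has measure zero.
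This gives (1), and also (2) by the Poincar\'e--Lelong formula. Part (3) is
Weyl's lemma.
\end{proof}

\subsection{Generalities on Quillen metrics}
Let $\phi$ be a characteristic class and $\cE\colon0\to E'\to E\to E''\to0$ an
exact sequence of hermitian bundles. The Bott--Chern class $\wt\phi(\cE)$ is a
form modulo $\operatorname{Im}\partial+\operatorname{Im}\ov\partial$. It is
characterized by functoriality, vanishing on orthogonally split sequences, and
the equation $dd^c\wt\phi(\cE)=\phi(E'\oplus E'')-\phi(E)$. The case $E''=0$
defines $\wt\phi(h_0,h_1)$ for two metrics on one bundle, with
$dd^c\wt\phi(h_0,h_1)=\phi(h_0)-\phi(h_1)$. If $\phi$ is additive, then
$\wt\phi$ is additive in direct sums, and in an exact $3\times3$ diagram its
alternating sums over rows and over columns agree. See \cite[\S1]{GS}.

We use the additive class $\vartheta=\log\Td$, given by the series
\[
\vartheta(x)=\log\frac x{1-e^{-x}}=\frac x2-\frac{x^2}{24}+\cdots.
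\]
The characterization above shows that, with
$\theta=\vartheta(E)-\vartheta(E')-\vartheta(E'')$,
\begin{equation}\label{eq:logTd}
\wt\Td(\cE)\Td(E'')^{-1}=\wt\vartheta(\cE)\,\frac{e^\theta-1}\theta\,\Td(E').
\end{equation}
It also shows that, for two metrics on a line bundle with Chern forms $x_0,x_1$,
\begin{equation}\label{eq:line}
\wt\phi(h_0,h_1)=\frac{\phi(x_1)-\phi(x_0)}{x_1-x_0}\log\frac{h_1}{h_0}.
\end{equation}

We rely on the following theorems.
\begin{itemize}
\item[(Q1)] \cite{BGS1} For a proper submersion with K\"ahler total space,
relative tangent bundle $V$ and a hermitian bundle $E$, the Quillen metric on
$\lambda(E)$ is smooth. For a frame $\sigma$, the form $-dd^c\log\|\sigma\|_Q^2$
is the $(1,1)$ part of the fiber integral of $\Td(V)\ch(E)$. Changing the metric
of $E$ from $h_0$ to $h_1$ adds the fiber integral of $\Td(V)\wt\ch(h_0,h_1)$ to
$\log\|\sigma\|^2_Q$.
\item[(Q2)] \cite[\S2]{BGS2} Let $M'\subset M$ be a closed submanifold with
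normal bundle $\cN$, and $E$ a vector bundle on $M'$, both bundles having
arbitrary hermitian metrics. A finite locally free resolution $\xi$ of $E$ on
$M$ admits metrics satisfying Bismut's assumption (A). These determine, by a
local construction, a current $\Gamma$ with wave front set conormal to $M'$,
such that
\[
dd^c\Gamma=\Td(\cN)^{-1}\ch(E)\,\delta_{M'}-\ch(\xi).
\]
Both (A) and $\Gamma$ are compatible with restriction to submanifolds transverse
to $M'$.
\item[(Q3)] \cite[Thm.~0.1 and \S6]{BL} If in (Q2) the manifold $M$ is compact
K\"ahler, and $\cE$ is the sequence $0\to T_{M'}\to T_M|_{M'}\to\cN\to0$, then
for a generator $\sigma$ of $\lambda(E)=\lambda(\xi)$,
\[
\log\|\sigma\|^2_{Q,E}=\log\|\sigma\|^2_{Q,\xi}-\int_M\Td(T_M)\,\Gamma
-\int_{M'}\wt\Td(\cE)\Td(\cN)^{-1}\ch(E)+c,
\]
where $c$ is a combination of characteristic numbers. The sign conventions are
those of \cite[(5.5)]{Yos}.
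\end{itemize}

Give the fibers $X_t\subset\PP$ the Fubini--Study metric. It defines a metric
$h_0$ on $V|_{X^\times}$ and Quillen norms $\|\cdot\|_Q$. The metric $h$ need
not be K\"ahler on the fibers, so we \emph{define}
\begin{equation}\label{eq:Qh}
\log\|\sigma\|^2_{Q,h}=\log\|\sigma\|_Q^2+f_*\big(\wt\Td(h_0,h)\ch(E)\big).
\end{equation}
The last assertion of (Q1) then holds with $h$ in place of $h_0$, by integration
by parts. So does (Q3) for $X_t\subset\PP$, because replacing $h_0$ by $h$
subtracts $\wt\Td(h_0,h)\Td(\cN)$ from $\wt\Td(\cE)$.

\subsection{Reduction to line bundles}
Let $\cN$ be the normal bundle of $X$ in $\PP\times\DD$, and
$L=\bigoplus_i\cO(D_i)$. Both $T_X$ and $L$ surject onto
$\bigoplus_i\cO(D_i)|_{D_i}$, with kernels $T_X(-\log D)$ and $\bigoplus_i\cO$.
As in Schanuel's lemma, let $\cA\subset T_X\oplus L$ be the fiber product of
these two maps. We have four exact sequences of vector bundles on all of $X$:
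\begin{gather}
0\to T_X\to T_\PP\oplus\cO\,\partial_t\to\cN\to0,\label{eq:s1}\\
0\to V\to T_X(-\log D)\to\cO\,t\partial_t\to0,\label{eq:s2}\\
0\to\textstyle\bigoplus_i\cO\to\cA\to T_X\to0,\qquad
0\to T_X(-\log D)\to\cA\to L\to0.\label{eq:s3}
\end{gather}
In particular, in $H^*(X)$,
\begin{equation}\label{eq:classes}
c(T_X)=c(V)\prod_i(1+D_i),\qquad
\vartheta(T_\PP)-\vartheta(V)-\vartheta(\cN)=\sum_i\vartheta(D_i).
\end{equation}
Give $\cN$, $T_X$, $T_X(-\log D)$, $\cA$ and the $\cO(D_i)$ metrics which are
smooth on $X$. Direct sums are orthogonal, and the displayed generators of
trivial bundles have norm one. Let $s_i$ be the canonical section of $\cO(D_i)$
and $x_i$ its Chern form. We write $\equiv$ for equality of classes on
$X^\times$ up to the restriction of a smooth form on $X$.

\begin{lemma}\label{lem:BC}
The sequence $\cE\colon0\to V\to T_\PP\to\cN\to0$, which is exact on $X^\times$,
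satisfies
\[
\wt\vartheta(\cE)\equiv\sum_i\frac{\vartheta(x_i)}{x_i}\log\|s_i\|^2
-\frac12\log|t|^2 .
\]
\end{lemma}

\begin{proof}
The sequences \eqref{eq:s1}--\eqref{eq:s3} are exact on $X$, so their
Bott--Chern classes are $\equiv0$.

On $X^\times$, the sequence $\cE$ is a subcomplex of \eqref{eq:s1}, with
quotient $\cO\partial_t=\cO\partial_t$. In the resulting $3\times3$ diagram, two
columns are orthogonally split, and the other is
$\cE'\colon0\to V\to T_X\to\cO\partial_t\to0$. Hence
$\wt\vartheta(\cE)\equiv\wt\vartheta(\cE')$.

Next, $\cE'$ is the restriction of \eqref{eq:s2} to $X^\times$, with other
metrics on the last two terms. Denote by $h_X$ and $h_{\log}$ the metrics of
$T_X$ and $T_X(-\log D)$. In \eqref{eq:s2} the squared norm of $\partial_t$ is
$|t|^{-2}$. By additivity and \eqref{eq:line},
\[
\wt\vartheta(\cE')\equiv\wt\vartheta(h_{\log},h_X)-\tfrac12\log|t|^2 .
\]

Finally, $\cA=T_X\oplus L$ on $X^\times$, and this decomposition splits both
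sequences \eqref{eq:s3}. Their classes are therefore
$\wt\vartheta(h_X\oplus1,h_\cA)$ and $\wt\vartheta(h_{\log}\oplus h_L,h_\cA)$,
where $1$ is the metric on $L|_{X^\times}$ for which the $s_i$ are orthonormal.
Subtracting gives $\wt\vartheta(h_{\log},h_X)\equiv\wt\vartheta(1,h_L)$, and we
conclude by \eqref{eq:line}.
\end{proof}

\subsection{The singularity of the Quillen metric}
Put $\Theta=\sum_i\vartheta(D_i)-\frac12X_0\in H_c^*(X)$.

\begin{proposition}\label{prop:quillen}
Let $E$ be a hermitian vector bundle on $X$, and $Z$ a divisor supported on
$X_0$. Let $\sigma$ be a frame of $\lambda(E(Z))$ on $\DD$, viewed on
$\DD^\times$ as a frame of $\lambda(E)$. Then $\log\|\sigma\|^2_{Q,h}$ has mass
\[
-\int_X\big(e^{\Theta+Z}-1\big)\Td(V)\ch(E).
\]
\end{proposition}

\begin{proof}
Suppose first that $Z=0$. After shrinking $\DD$, choose a finite locally free
resolution $\xi$ of $E$ on $\PP\times\DD$, with metrics and a current $\Gamma$
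as in (Q2). For $t\ne0$ the slice $\PP\times\{t\}$ is transverse to $X$, so we
can restrict these data and apply (Q3) to $X_t\subset\PP$.

The term $c$ is constant. The term $\log\|\sigma\|^2_{Q,\xi}$ is smooth on
$\DD$, by (Q1) for $\PP\times\DD\to\DD$. By the wave front condition,
$\int_{\PP\times\{t\}}\Td(T_\PP)\Gamma$ is the restriction to $\DD^\times$ of
the direct image of $\Td(T_\PP)\Gamma$. By (Q2), the $dd^c$ of this distribution
is a sum of direct images of smooth forms on $X$ and on $\PP\times\DD$. So these
three terms have mass $0$.

By \eqref{eq:logTd}, the remaining term is $-f_*(\wt\vartheta(\cE)\varphi)$,
where
\[
\varphi=\frac{e^\theta-1}\theta\Td(V)\ch(E),\qquad
\theta=\vartheta(T_\PP)-\vartheta(V)-\vartheta(\cN).
\]
These forms are closed and smooth on $X$. By Lemmas \ref{lem:BC} and
\ref{lem:mass}, the mass is $-\int_X\Theta\,\varphi$. By \eqref{eq:classes}, the
class of $\theta$ is the image of $\Theta$ in $H^*(X)$. Hence
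$\Theta\varphi=(e^\Theta-1)\Td(V)\ch(E)$, as required.

In general, apply this to $E(Z)$, with a smooth metric of Chern form $x$ on
$\cO(Z)$. The mass is $-\int_Xe^Z(e^\Theta-1)\Td(V)\ch(E)$. By (Q1) and
\eqref{eq:line}, returning to the metric of $E$ on $X^\times$ adds
\[
-f_*\Big(\log\|s_Z\|^2\,\frac{e^x-1}x\,\Td(V)\ch(E)\Big),
\]
whose mass is $-\int_X(e^Z-1)\Td(V)\ch(E)$. The two masses add up to the stated
one.
\end{proof}

\section{Asymptotics of the BCOV invariant}

We now assume that the smooth fibers are Calabi--Yau, and prove Theorem
\ref{thm:main}. We abbreviate $c_j=c_j(V)$.

\subsection{The expansion}
Consider the virtual bundle $E=\sum_p(-1)^pp\,\Omega^p_{\log}$. If $y_j$ are the
Chern roots of $V$, then $\ch(E)$ is the value of
$u\frac d{du}\prod_j(1+ue^{-y_j})$ at $u=-1$. Hence
\begin{equation}\label{eq:BCOV}
\Td(V)\ch(E)=-c_n\sum_j\frac1{e^{y_j}-1}
=-c_{n-1}+\frac n2c_n-\frac1{12}c_1c_n+\cdots,
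\end{equation}
where the omitted terms have degree greater than $n+1$.

Fix $a\in[0,1)$, and let $\sigma$ be a frame of
\[
\lambda\big(E(\fl{aX_0})\big)=\bigotimes_{p,q}(\det\cH_a^{p,q})^{(-1)^{p+q}p}.
\]
Let $U(t)$ be the sum of the first two terms of \eqref{eq:def} for $X_t$,
computed with $\sigma$, $\eta$ and $h_0$.

\begin{lemma}\label{lem:harmonic}
The function $U$ is harmonic on $\DD^\times$. If $E$ is given the metrics
induced by $h$, then
\[
U=\log\|\sigma\|^2_{Q,h}-\tfrac1{12}f_*\big(\log|\eta|_h^2\;c_n(V,h)\big).
\]
\end{lemma}

\begin{proof}
On $X^\times$ we have $dd^c\log|\eta|^2_{h_0}=c_1(V,h_0)$. So $dd^cU=0$ by (Q1)
and \eqref{eq:BCOV}.

By (Q1) and \eqref{eq:Qh}, passing from $h_0$ to $h$ on both $V$ and $E$ adds
$f_*\wt\phi(h_0,h)$ to $\log\|\sigma\|_Q^2$, where $\phi$ is the class
\eqref{eq:BCOV}. Only its part $-c_1c_n/12$ contributes. Now
\[
\wt{c_1c_n}(h_0,h)=\big(\log|\eta|_{h_0}^2-\log|\eta|_h^2\big)c_n(V,h)
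+dd^c\log|\eta|_{h_0}^2\wedge\wt c_n(h_0,h).
\]
After integration by parts, the fiber integral of this class is that of
$\log|\eta|^2_{h_0}c_n(V,h_0)-\log|\eta|^2_hc_n(V,h)$. The formula follows.
\end{proof}

\begin{lemma}\label{lem:eta}
We have $0\le\alpha<1$, the eigenvalue of $T_s$ on $F^nH^n(X_\infty)$ is
$e^{2\pi i\alpha}$, and
\[
\log\|\eta\|^2_{L^2}=-\alpha\log|t|^2+\beta^{n,0}\log\log|t|^{-1}+C'
+O(1/\log|t|).
\]
\end{lemma}

\begin{proof}
The section $\eta$ is an integral power of $t$ times a frame of $\cH_0^{n,0}$.
By Theorem \ref{thm:hodge}, the expansion holds with some
$\alpha'\in-\alpha^{n,0}+\ZZ$ in place of $\alpha$. Consider
$\int|t|^{-2x}|\eta\wedge dt|^2$ over a neighborhood of $X_0$. Integrating first
along the fibers, we see that it converges for $x<1-\alpha'$ and diverges for
$x>1-\alpha'$. In local coordinates on $X$, it converges exactly when
$xm_i<\nu_i$ for all $i$. So $\alpha'=\alpha$. Finally, all $\nu_i\ge1$, and
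$\nu_i\le m_i$ for some $i$ because $\eta\wedge dt$ is not divisible by $t$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and \eqref{eq:rho}]
Put $Z_a=\fl{aX_0}+\frac12(D-X_0)$. Then
\[
e^{\Theta+\fl{aX_0}}-1=Z_a+\Big(\frac12Z_a^2-\frac1{24}\sum_iD_i^2\Big)+\cdots.
\]
As a section of $\Omega^n_{\log}=K_{X/\DD}(D-X_0)$, the form $\eta$ has divisor
$B+D-X_0$. Apply Proposition \ref{prop:quillen} and Lemma \ref{lem:mass}(2) to
the formula of Lemma \ref{lem:harmonic}. In view of \eqref{eq:BCOV}, the
function $U$ has mass
\begin{equation}\label{eq:mu}
\mu(a)=\int_X\Big[c_{n-1}\Big(\frac12Z_a^2-\frac1{24}\sum_iD_i^2\Big)
-\frac n2c_nZ_a-\frac1{12}c_n(B+D-X_0)\Big].
\end{equation}
By Lemma \ref{lem:mass}(3), $U-\mu(a)\log|t|^2$ is smooth at $0$. The third and
fourth terms of \eqref{eq:def} are given by Lemma \ref{lem:eta} and Theorem
\ref{thm:hodge}, and the last is constant by \eqref{eq:gram}. This proves
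\eqref{eq:main} and \eqref{eq:rho}, with the rational coefficient
\begin{equation}\label{eq:kappa}
\kappa_f=\mu(a)-\frac{\alpha\chi}{12}-\sum_{p,q}(-1)^{p+q}p\,\alpha^{p,q}(a),
\end{equation}
for every $a\in[0,1)$.
\end{proof}

\subsection{The dominant coefficient}
It remains to rewrite \eqref{eq:kappa}. Put
$\Pi_J=\prod_{j\in J}D_j\prod_{j\notin J}(1+D_j)$. Expanding the product of the
factors $(1+D_j)-D_j$ over $j\notin I$ gives
\begin{equation}\label{eq:incl}
\sum_{J\supseteq I}(-1)^{|J\setminus I|}\,\Pi_J=\prod_{i\in I}D_i .
\end{equation}
By \eqref{eq:classes} and adjunction, the direct image of $c(T_{D_J})$ in $X$ is
$c(V)\Pi_J$. So Gauss--Bonnet and inclusion--exclusion give, for
$I\ne\emptyset$,
\begin{equation}\label{eq:euler}
\chi(D_I^\circ)=\int_Xc(V)\prod_{i\in I}D_i .
\end{equation}
As $X_t$ is homologous to $X_0$, we also have
$\chi=\int_Xc_nX_0=\sum m_i\chi(D_i^\circ)$.

\begin{proof}[Proof of \eqref{eq:short}]
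Average \eqref{eq:kappa} over $a\in[0,1)$. The monodromy terms disappear, since
$\int_0^1\fl{x+a}\,da=x$. With $\psi(x)=x-\fl x-\frac12$, we have
\[
Z_a=\big(a-\tfrac12\big)X_0-\sum_i\psi(am_i)D_i ,
\]
so $Z_a$ has average zero. The Fourier series
$\psi(x)=-\sum_{k\ge1}\sin(2\pi kx)/\pi k$ gives Franel's classical integral
\[
\int_0^1\psi(am)\psi(am')\,da=\frac{\gcd(m,m')^2}{12\,mm'} .
\]
Since $X_0\cdot D_i=0$, it follows that
\[
\int_0^1\Big(\frac12Z_a^2-\frac1{24}\sum_iD_i^2\Big)da
=\frac1{12}\sum_{i<j}\frac{\gcd(m_i,m_j)^2}{m_im_j}D_iD_j .
\]
By \eqref{eq:euler}, this yields the first sum in \eqref{eq:short}. The second
is $\int_Xc_n(B+D-X_0)+\alpha\chi=\sum w_i\chi(D_i^\circ)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:long}]
Take $a=0$, and put $e_1=\sum_i\chi(D_i^\circ)$ and
$e_2=\sum_{i<j}\chi(D_{ij}^\circ)$. By \eqref{eq:mu} and \eqref{eq:euler},
\[
12\mu(0)=\big[(3n+1)(\chi-e_1)+3e_2\big]+\int_Xc(V)\Big(\sum_iD_i^2-B\Big).
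\]
Inclusion--exclusion gives
\begin{equation}\label{eq:e2}
\chi(X_0)-e_1=\sum_{k\ge1}(-1)^k(k-1)\chi(D(k)),\qquad
e_2=\sum_{k\ge1}(-1)^k\binom k2\chi(D(k)),
\end{equation}
so the bracket is the first line of \eqref{eq:long}. By adjunction,
$c_1(T_{D_J})=-B-\sum_{j\in J}D_j$. The second line of \eqref{eq:long} is
therefore
\[
\int_Xc(V)\sum_J(-1)^{|J|}\Big(-B-\sum_{j\in J}D_j\Big)\Pi_J ,
\]
where $J=\emptyset$ accounts for the integral over $B$. By \eqref{eq:incl} for
$|I|\le1$, this equals $\int_Xc(V)(\sum D_i^2-B)$. The third line consists of
the other terms of \eqref{eq:kappa}.
\end{proof}

\section{Special geometries}

In this last section we deduce Corollary \ref{cor:special} from
\eqref{eq:rho} and \eqref{eq:short}.

\subsection{Kulikov degenerations}
\begin{proof}[Proof of Corollary \ref{cor:special}(1)]
Here $m_i=\nu_i=1$ and $w_i=0$. So $12\kappa_f=e_2$, and the formula is
\eqref{eq:e2}. For $n=3$ it reads $12\kappa_f=\chi(D(2))-3\chi(D(3))+6\#D(4)$.
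As $c_1(V)=0$, equation \eqref{eq:euler} gives $\chi(D^\circ_{ijk})=0$, so that
$\chi(D(3))=4\#D(4)$.
\end{proof}

\subsection{Ordinary double points}
\begin{proof}[Proof of Corollary \ref{cor:special}(2)]
If $n\ge2$, the fiber $X_0$ is normal and connected, hence reduced and
irreducible. The divisor of $\eta\wedge dt$ is then a multiple of $X_0$, and so
is zero. For $n=1$ it is zero by assumption.

Blow up the double points. The strict transform of $X_0$ is smooth and has
$m=\nu=1$. Each exceptional $\PP^n$ has $m=2$ and $\nu=n+1$, and meets the strict
transform in a smooth quadric $\Sigma$. Thus $\alpha=0$, and \eqref{eq:short}
gives
\[
12\kappa_f=e\Big(\frac12\chi(\Sigma)-(n-1)\big(n+1-\chi(\Sigma)\big)\Big).
\]
Since $\chi(\Sigma)$ is $n+1$ for odd $n$ and $n$ for even $n$, this is the
stated value of $\kappa_f$.

By the Picard--Lefschetz formula, $T$ is trivial in degrees other than $n$. In
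degree $n$ it is $x\mapsto x\pm\sum_j\langle x,\delta_j\rangle\delta_j$, where
the vanishing cycles $\delta_j$ are pairwise orthogonal. For even $n$ this is a
product of commuting reflections. Then $N=0$, all $\beta^{p,q}$ vanish, and
$\varrho_f=0$.

For odd $n$ we have $N=T-1$ and $N^2=0$. The rank of $N$ is $d$, because
$\langle Nx,x\rangle=\mp\sum\langle x,\delta_j\rangle^2$ for real $x$. So
$\Gr^W_{n\pm1}H^n$ have dimension $d$, and Hodge symmetry gives
\[
\sum_pp\,\beta^{p,n-p}=\sum_rr\,\frac{n+r}2\dim\Gr^W_{n+r}H^n=d .
\]
Hence $\varrho_f=d+\chi\beta^{n,0}/12$. If $n=1$, then $\chi=0$. Let $n\ge3$.
Since $\alpha=0$, the proof of Lemma \ref{lem:eta} shows that $\eta$ pulls back
to a frame of $\cF^n$. In coordinates with $t=\sum z_k^2$, the cycle $\delta_j$
is the real unit sphere scaled by $\sqrt t$, so
$\int_{\delta_j}\eta=O(|t|^{(n-1)/2})$ tends to $0$. Thus $N$ kills $F^n$. The
polynomial in \eqref{eq:poly} is then constant for $p=n$, which means that
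$\beta^{n,0}=0$.
\end{proof}

\begin{remark}\label{rem:corrections}
(i) The arXiv text of \cite[Thm.~B]{EFM} states $\varrho_f=e$ for odd $n$. As
just shown, the general formula \eqref{eq:rho} of the same paper gives $d$, and
the two can differ. The Dwork pencil of quintic threefolds has a fiber with
$e=125$ double points, along which its total space is smooth. The vanishing
cycles span an isotropic subspace of a symplectic space of dimension $204$, so
$d\le102$.

(ii) In the three-dimensional formula, the introduction of that text has
$4\#D(4)$ in place of $6\#D(4)$. The coefficient $6$ is the one derived in
\cite[\S7.3]{EFM}.
\end{remark}

\end{document}
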